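\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{{\bf On the measures of maximal entropy of rational maps without a dominant degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For rational maps of surfaces and birational maps of threefolds, we prove a dichotomy for the Zariski dense ergodic measures of maximal entropy, under the usual integrability condition: either they all have a zero Lyapunov exponent, or they are all hyperbolic and there are at most two. No gap between the dynamical degrees is assumed. We also treat the algebraically stable maps of $\Pp^k$ in every dimension.
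\end{abstract}

Keywords: complex dynamics, currents, entropy, Lyapunov exponents.

Classification: 37F80, 32H50, 37A35, 37D25.

\section*{{\bf Introduction}}

Let $f$ be a dominant rational self-map of a complex projective manifold $X$ of dimension $k$, and let $\omega$ be the Fubini--Study form of an embedding. Put
$$\delta_j(n)=\int_X (f^n)^*\omega^j\wedge\omega^{k-j},\qquad d_j=\lim_n\delta_j(n)^{1/n},\qquad d=\max_j d_j .$$
We always assume $d>1$. The entropy of $f$ is at most $\log d$ (see \cite{Gr} and \cite{DS1}). By a \emph{maximal measure} we mean an ergodic invariant probability measure of entropy $\log d$ which integrates the logarithm of the distance to the union $\mathcal C$ of the indeterminacy and critical sets. Its Lyapunov exponents are then finite. It is \emph{hyperbolic} if none of them is zero, and its \emph{index} is the number of positive ones. We want to know how many maximal measures $f$ can have.

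The sequence $d_j$ is log-concave, so the indices $j$ with $d_j=d$ form an interval $[p,q]$. When $p=q$, uniqueness was conjectured by V. Guedj \cite{Gu}. It is known for endomorphisms of $\Pp^k$ (see \cite{Ly}, \cite{Ma}, \cite{BD}), for H\'enon maps (see \cite{BLS}), and for regular automorphisms of $\Cc^k$ by a theorem of H. de Th\'elin \cite{DT2}, which is our starting point. Recently, M. Luo and Q. Zhou \cite{LZ} obtained it for algebraically stable maps of surfaces and of $\Pp^k$, and obtained finiteness for all maps with $p=q$.

When $p<q$, uniqueness fails. The product of a H\'enon map with the identity has a continuum of maximal measures, each with a zero exponent. J. Diller, H. Liu and R. Roeder \cite{DLR} found open families of plane maps with $d_1=d_2$ which have exactly two, one repelling and one of saddle type. Nor can one reduce the dimension in general, since maps with $p<q$ need not preserve a foliation (see \cite{BCK}, \cite{KPR}, \cite{DLR}). We show that these two examples illustrate a general alternative.

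\begin{theorem}\label{low}
Let $f$ be a dominant rational map of a projective surface, or a birational map of a projective threefold. Suppose that $f$ has a hyperbolic maximal measure $\nu$ which charges no hypersurface. Then every maximal measure is hyperbolic, and $\nu$ is the only one of its index.

Thus the maximal measures which charge no hypersurface either all have a zero exponent, or are all hyperbolic, with at most one of index $1$ and at most one of index $2$.
\end{theorem}

No stability is required here. When $d_1\neq d_2$, the theorem says that a maximal measure which charges no hypersurface is the only maximal measure.

In higher dimension, we say that a map of $\Pp^k$ is \emph{algebraically stable} if $\delta_j(n)=d_j^n$ for all $j$ and $n$.

\begin{theorem}\label{proj}
Let $f$ be an algebraically stable dominant rational map of $\Pp^k$.
\begin{enumerate}
\item For each $u\in[p,q]$ there is at most one hyperbolic maximal measure of index $u$, and there is none of another index.
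\item If $q\le p+1$, then either every maximal measure has a zero exponent, or they are all hyperbolic and there are at most two.
\end{enumerate}
\end{theorem}

This contains the theorem of \cite{DT2}. It also applies to the non-regular automorphisms $(x,y,z)\mapsto(y,z,ax+P(y,z))$ of $\Cc^3$, where $a\ne0$ and $P$ has degree $d\geq2$ and contains the monomials $y^d$ and $z^d$. For these, $\delta_1(n)=\delta_2(n)=d^n$. The bounds are attained for every sequence of degrees that occurs:

\begin{theorem}\label{sharp}
Let $g$ be a dominant rational map of $\Pp^k$ of degree at least $2$. For $A$ in a non-empty open subset of $\mathrm{PGL}_{k+1}(\Cc)$, the map $A\circ g$ is algebraically stable and has exactly $q-p+1$ hyperbolic maximal measures. If $q\le p+2$, it has no other maximal measure.
\end{theorem}

The examples extend those of \cite{DLR}. We do not address the existence of maximal measures in general, and we do not classify those with a zero exponent.

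Dichotomies of this kind are known for certain partially hyperbolic diffeomorphisms (see \cite{RHTU} and \cite{BFT}), where the proofs use the invariant foliations. The method of \cite{LZ} counts periodic points through a symbolic coding. It can bound the total number of hyperbolic maximal measures, but the count does not separate the indices and does not see measures with a zero exponent.

We keep the idea, used in \cite{DT2} and going back to \cite{Gr} and \cite{Ne}, of bounding entropy by the volume of unstable discs. The new observation is that, in the space of orbit segments of length $n$, a path has to travel a distance of order $n$ to leave the statistics of a hyperbolic measure $\nu$. This gives a cut-off function of energy $O(1/n)$, with no gap between the degrees. We show that it captures almost all of $\delta_u(n)$, where $u$ is the index of $\nu$. In one complex variable, energy $O(1/n)$ controls circular means down to the radius $e^{-\alpha n}$. This is the scale at which a measure with zero exponents becomes visible, and it lets us exclude such measures. Dirichlet energy was used for correspondences of curves with equal degrees in \cite{DKW}.

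\section{{\bf Background}}

In this section we fix the notation, recall what we need from Pesin theory, and construct the cut-off function. We assume from now on that
\begin{equation}\label{growth}
\delta_j(n)=O(d^n)\quad\mbox{for all }j.
\end{equation}
This is clear in Theorem \ref{proj}. In Theorem \ref{low} it follows from \cite[Theorem 1]{DF} (see \cite{BFJ} for surfaces): if $d_1^2>d_2$, then $\delta_1(n)/d_1^n$ has a finite positive limit. For a birational map of a threefold we apply this to $f$ if $d_1=d$, and to $f^{-1}$ if $d_2=d$. We set $\delta_j=d_j=0$ for $j\notin[0,k]$.

\subsection{{\bf Orbit segments and degrees}}

Each argument involves finitely many maximal measures. Choose a finite linear projection $\varpi:X\to\Pp^k$, the identity if $X=\Pp^k$. By Fubini's theorem, for almost every choice these measures integrate the logarithm of the Jacobian of $\varpi$. We now write $\omega$ both for the Fubini--Study form of $\Pp^k$ and for its pull-back to $X$, which does not change the $\delta_j(n)$. We write $\dist$ for the length distance it defines on $X$. Positive means strongly positive, and $\|S\|$ is the mass of a current $S$.

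Let $\Gamma_n$ be the manifold of segments $z=(z_0,\dots,z_n)$ with $z_t\notin\mathcal C$ and $z_{t+1}=f(z_t)$ for $t<n$. Put $\pi_t(z)=\varpi(z_t)$ and $\omega_t=\pi_t^*\omega$, so that $\delta_j(n)=\int_{\Gamma_n}\omega_0^{k-j}\wedge\omega_n^j$. We apply Stokes' formula on a smooth compactification of $\Gamma_n$ on which all the $z_t$ are holomorphic.

We regularize currents on $\Pp^k$ by automorphisms (see \cite{DS2}). Fix a smooth probability density $dM$ with compact support in the unit ball of $(k+1)\times(k+1)$ matrices, invariant under $M\mapsto e^{i\vartheta}M$. For $0<\kappa\le1/2$ put
$$P_\kappa S=\int(\Id+\kappa M)^*S\;dM .$$
This operator preserves positivity, closedness and cohomology classes. It turns weak convergence with bounded mass into uniform convergence, and $\|P_\kappa S\|_{C^1}\le C\kappa^{-C}\|S\|$.

Regularization and Fatou's lemma give B\'ezout's inequality in the following form. If $T_1,\dots,T_l$ are positive closed currents on $\Pp^k$, of total bidegree $(k,k)$ and continuous on an open set $U$, then
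\begin{equation}\label{bezout}
\int_U T_1\wedge\dots\wedge T_l\le\|T_1\|\cdots\|T_l\| .
\end{equation}

\begin{lemma}\label{mixed}
Let $S$ be a continuous positive form of bidimension $(a,a)$ on $\Pp^k$, with $a\ge1$, dominated by a positive closed current $T$. For $0\le t\le n$,
$$\int_{\Gamma_n}\pi_0^*S\wedge\omega_t\wedge\omega_n^{a-1}\le\|T\|\,\delta_a(t)\,\delta_{a-1}(n-t).$$
\end{lemma}

\begin{proof}
We have $P_\kappa S\le P_\kappa T$, and $P_\kappa S\to S$ uniformly. By Stokes' formula it is therefore enough to treat $S=T=\omega^{k-a}$. Let $T_1=(\pi_t)_*\omega_0^{k-a}$, computed on $\Gamma_t$, and $T_2=(\pi_0)_*\omega_{n-t}^{a-1}$, computed on $\Gamma_{n-t}$. These currents have masses $\delta_a(t)$ and $\delta_{a-1}(n-t)$, and are smooth on a Zariski open set $U$. A segment is determined by its two halves, so the integral is at most $\int_UT_1\wedge\omega\wedge T_2$. Now apply (\ref{bezout}).
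\end{proof}

\subsection{{\bf Pesin theory}}\label{pesin}

Let $\nu$ be a maximal measure of index $u$. By \cite[Th\'eor\`eme 1]{DT1},
\begin{equation}\label{expo}
\nu\mbox{ has at least $p$ positive and at least $k-q$ negative exponents.}
\end{equation}
Let $(\widehat X,\widehat\nu,\sigma)$ be the natural extension, whose points are orbits $x=(x_t)_{t\in\mathbb Z}$. On $\Cc^k=\Cc^u\times\Cc^{k-u}$ write $v=(v^+,v^-)$ and $|v|=\max(|v^+|,|v^-|)$. Fix $\lambda>0$ such that the non-zero exponents have absolute value at least $4\lambda$.

Let $0<\eps\le\lambda/10$, and let $\eta>0$ be small in terms of $\eps$ and the exponents. Pesin theory (see \cite[\S3]{DT1}, used with local inverses of $\varpi$ as coordinates) gives a measurable function $r:\widehat X\to(0,1]$ with $e^{-\eps}\le r(\sigma x)/r(x)\le e^\eps$, and holomorphic charts $\tau_x$ with $\tau_x(0)=x_0$, with the following properties.
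\begin{itemize}
\item The map $\varpi\circ\tau_x$ is affine, with values in a fixed bounded part of a standard chart of $\Pp^k$. The image of $\tau_x$ avoids $\mathcal C$, and $f$ is injective on it.
\item On $B(0,2r(x))$ we have $r(x)|v-v'|\le\dist(\tau_xv,\tau_xv')\le|v-v'|$. The set $\tau_x(B(0,r(x)))$, which we call the \emph{box} at $x$, contains the closed ball of radius $r(x)^2$ about $x_0$.
\item The map $f_x=\tau_{\sigma x}^{-1}\circ f\circ\tau_x$ is defined on $B(0,2r(x))$. It is the sum of an $\eta$-Lipschitz map and a uniformly bounded linear map $(A_x,B_x)$, with $\|A_x^{-1}\|\le e^{-3\lambda}$ and $\|B_x\|\le e^{\eps/3}$. If $\nu$ is hyperbolic, $\|B_x\|\le e^{-3\lambda}$.
\end{itemize}
When $x$ is fixed we write $r_t=r(\sigma^tx)$.

Any set of positive measure contains a set $\Lambda$, of measure $m>0$, on which $r\ge\bar r>0$ and on which the charts are as close to each other as we wish. Changing their linear parts slightly on $\Lambda$, we may assume that there is one chart $\tau$ such that
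$$\tau_x(v)=\tau(v+a_x),\qquad|a_x|\le\rho/10\qquad(x\in\Lambda),\qquad\mbox{where }\rho=\bar r^2/100 .$$
In this chart the unstable Oseledets spaces of the points of $\Lambda$ have slope at most $1/4$.

\begin{lemma}\label{hyp}
Suppose that $\nu$ is hyperbolic. If an orbit segment satisfies $z_t=\tau_{\sigma^tx}(v_t)$ with $|v_t|<r_t$ for $a\le t\le b$, then
$$|v_t|\le\max\big(e^{-\lambda(t-a)}|v_a|,\;e^{-\lambda(b-t)}|v_b|\big).$$
\end{lemma}

\begin{proof}
If $|v_t^+|\ge|v_t^-|$, the same holds at time $t+1$, and $|v_{t+1}|\ge e^\lambda|v_t|$. If $|v_t^+|<|v_t^-|$, the same therefore holds at time $t-1$, and $|v_t|\le e^{-\lambda}|v_{t-1}|$.
\end{proof}

We also need the graph transform with small jumps. Let $g_1,\dots,g_N$ be automorphisms of $\Pp^k$ close to the identity. Through $\varpi$, the map $g_t$ acts in the chart at $\sigma^tx$. There $g_t-\Id$ has $C^1$ norm at most $e_t:=C\dist(g_t,\Id)/r_t$, and we assume $e_t\le\eta$. Put $w(i)=e^{\lambda i}$ for $i\le0$ and $w(i)=e^{\eps i}$ for $i\ge0$. If $\nu$ is hyperbolic we may take $w(i)=e^{-\lambda|i|}$ instead.

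\begin{lemma}\label{sheet}
There is $C_0=C_0(\lambda,\eps)\ge1$ with the following property. Let $W$ be the graph of a $\gamma$-Lipschitz map $\varphi:\Cc^u\to\Cc^{k-u}$, where $\gamma\in\{1/2,1\}$, and put $e_0=|\varphi(0)|$. Let $a\ge0$, and assume
$$b_t:=ae^{-\lambda(N-t)}+C_0\max_{0\le j\le N}e_j\,w(t-j)\le r_t/2\qquad(0\le t\le N).$$
Consider the sequences $v_t\in B(0,r_t)$ with
$$v_0\in W,\qquad v_{t+1}=g_{t+1}f_{\sigma^tx}(v_t),\qquad|v_N^+|\le a .$$
The map $v\mapsto v_N$ is a bijection from their set onto a $\gamma$-Lipschitz graph over the ball of radius $a$. This graph is holomorphic if $W$ is holomorphic near the starting points. Moreover,
$$|v_t|\le b_t\qquad\mbox{and}\qquad|v_t-v'_t|\le e^{-\lambda(N-t)}|v_N-v'_N| .$$
\end{lemma}

\begin{proof}
Extend the non-linear parts and the maps $g_t-\Id$ to $\Cc^k$ by composing them with the projection onto their ball. The extended maps send $\gamma$-Lipschitz graphs over $\Cc^u$ onto such graphs, and expand them by at least $e^{2\lambda}$. Let $\varphi_t$ be the successive graphs and $o_t=|\varphi_t(0)|$. Following the point $(0,\varphi_t(0))$ gives
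$$o_{t+1}\le e^{\eps/2}o_t+2e_{t+1},$$
with $e^{-2\lambda}$ in place of $e^{\eps/2}$ in the hyperbolic case. An orbit on these graphs satisfies
$$|v_t^+|\le e^{-2\lambda}(|v_{t+1}^+|+o_t+e_{t+1}),\qquad|v_t|\le|v_t^+|+o_t .$$
Summing geometric series gives $|v_t|\le b_t$. The orbit therefore stays where the maps were not modified.
\end{proof}

A graph given only over a ball is extended in the same way. Unless stated otherwise, $a=2\rho$. We call the sequences $\tau_{\sigma^tx}(v_t)$ \emph{pseudo-orbits}, and their set the \emph{sheet} along $x$ issued from $W$. The \emph{volume} of a sheet is the integral of $\omega^u$ over its final graph. When $\sigma^Nx\in\Lambda$, it is bounded below by a positive constant depending only on $\Lambda$.

\medskip
{\bf Remark:} Charts of the same kind exist for the inverse branches of $f$. Reading the segments of $\Gamma_n$ backwards exchanges $\delta_j$ with $\delta_{k-j}$ and changes the signs of the exponents. All our arguments remain valid after this reversal of time, except the case $u=1$ of Proposition \ref{full}, which can be reversed when $f$ is birational.

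\subsection{{\bf Some properties}}\label{properties}

Here $\nu$ is a hyperbolic maximal measure of index $u$, and $\mathcal U$ is a weak neighborhood of $\nu$. Let $I_n$ be the set of integers in $[n/5,4n/5]$. The \emph{statistics} of $z\in\Gamma_n$ is the average of the Dirac masses at the points $z_t$ with $2n/5\le t\le3n/5$.

\begin{lemma}\label{weight}
For $n$ large there is a Lipschitz function $\psi_n:\Gamma_n\to[0,1]$, depending only on $(z_t)_{t\in I_n}$, and a set $G_n\subset\widehat X$ with $\widehat\nu(G_n)\to1$, such that:
\begin{enumerate}
\item $\psi_n(z)=1$ if, for some $x\in G_n$, we have $\dist(z_t,x_t)\le\min(\rho,r_t^2)$ for all $t\in I_n$;
\item if $\psi_n(z)>0$, the statistics of $z$ belongs to $\mathcal U$;
\item $i\partial\psi_n\wedge\bar\partial\psi_n\le Cn^{-2}\sum_{t\in I_n}\omega_t$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $l$ with $2e^{-\lambda l}\le\bar r$, and put $M=\lfloor mn/(20l)\rfloor$. Let $G_n$ be the set of $x$ whose statistics lies in a fixed neighborhood of $\nu$ relatively compact in the interior of $\mathcal U$, and which visit $\Lambda$ at times
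$$a_0<\dots<a_{2M}\ \mbox{ in }[n/5,2n/5],\qquad b_0>\dots>b_{2M}\ \mbox{ in }[3n/5,4n/5],$$
at least $l$ apart. The ergodic theorem gives $\widehat\nu(G_n)\to1$.

In the manifold of segments indexed by $I_n$, let $E_n$ be the set described in (1). Let $D$ be the path distance for the norm $\max_{t\in I_n}|dz_t|_\omega$, and put
$$\psi_n=\max\Big(0,\;1-\frac{D(\cdot,E_n)}{M\rho}\Big).$$
Properties (1) and (3) follow from the definition. Since its gradient is bounded, $\psi_n$ extends as a Lipschitz function to the compactification of $\Gamma_n$.

For (2), fix $x\in G_n$. Say that $z$ has property $(P_i)$ if $z_t$ lies in the box at $\sigma^tx$ for $a_i\le t\le b_i$, and $\dist(z_t,x_t)\le\rho$ for $t=a_i$ and $t=b_i$. Move such a $z$ along a path of length at most $\rho$. As long as it stays in these boxes, its coordinates at the times $a_i$ and $b_i$ have norm at most $2\rho/\bar r$. Lemma \ref{hyp} then gives
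$$|v_t|\le\frac{2\rho}{\bar r}\,e^{-\lambda\min(t-a_i,\,b_i-t)}\le r_t/2 .$$
So it never leaves the boxes. By the choice of $l$, the end of the path has property $(P_{i+1})$.

Every point of $E_n$ has property $(P_0)$ for some $x\in G_n$. Hence every point where $\psi_n>0$ has property $(P_M)$ for some $x\in G_n$. By Lemma \ref{hyp}, it satisfies $\dist(z_t,x_t)\le e^{-\lambda M}$ on $[2n/5,3n/5]$, which proves (2).
\end{proof}

For a continuous form $S$ of bidimension $(u,u)$ on $\Pp^k$, define
$$\Lc_nS=d^{-n}(\pi_n)_*(\psi_n\,\pi_0^*S),\qquad\Lc'_nS=d^{-n}(\pi_n)_*((1-\psi_n)\,\pi_0^*S).$$
By (\ref{growth}), both have mass at most $C\|S\|_\infty$. Put
$$c_n=\|\Lc_n\omega^{k-u}\|=d^{-n}\int_{\Gamma_n}\psi_n\,\omega_0^{k-u}\wedge\omega_n^u .$$

\begin{lemma}\label{closed}
If $S$ is smooth, positive and closed, then
$$\|d\Lc_nS\|\le Cn^{-1/2}\|S\|_\infty,\qquad\big|\,\|\Lc_nS\|-c_n\|S\|\,\big|\le Cn^{-1/2}\|S\|_{C^1}.$$
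If $u=p$, the first bound improves to $Ce^{-\beta n}\|S\|_\infty$ for some $\beta>0$.
\end{lemma}

\begin{proof}
We use the Cauchy--Schwarz inequality as in \cite{S} and \cite{DT2}. A test form $\phi$ of bidegree $(u-1,u)$ is a sum of boundedly many products of a $(0,1)$-form and a positive form. Therefore
$$|\langle\partial\Lc_nS,\phi\rangle|\le C\|S\|_\infty\|\phi\|_\infty\,d^{-n}\delta_u(n)^{1/2}\Big(\int i\partial\psi_n\wedge\bar\partial\psi_n\wedge\omega_0^{k-u}\wedge\omega_n^{u-1}\Big)^{1/2}.$$
By Lemmas \ref{mixed} and \ref{weight}, the integral is at most $Cn^{-2}\sum_{t\in I_n}\delta_u(t)\delta_{u-1}(n-t)$. This is $O(d^n/n)$. It is exponentially smaller than $d^n$ if $d_{u-1}<d$, because $n-t\ge n/5$.

For the second bound, write $S-\|S\|\omega^{k-u}=\partial\phi$ with $\|\phi\|_\infty\le C\|S\|_{C^1}$, and integrate by parts. The same argument applies, with the sum $Cn^{-2}\sum_t\delta_{u+1}(t)\delta_u(n-t)=O(d^n/n)$.
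\end{proof}

The next proposition extends the second estimate to currents regularized at an exponentially small scale.

\begin{proposition}\label{step}
Suppose that $u=p$ and
\begin{equation}\label{defect}
\limsup_n\big(d^{-n}\delta_p(n)-c_n\big)<1 .
\end{equation}
There are $\alpha>0$ and $0<\theta<1$ such that the following holds for $n$ large and $\kappa=e^{-\alpha n}$. For every positive closed current $S$ of bidimension $(p,p)$, the form $P_\kappa\Lc'_nP_\kappa S$ is dominated by a smooth positive closed form of mass at most $\theta\|S\|$.
\end{proposition}

\begin{proof}
Assume $\|S\|=1$. We first show that
\begin{equation}\label{scale}
\big|\,\|\Lc_nP_\kappa S\|-\|\Lc_nP_{1/2}S\|\,\big|\le C\sqrt\alpha .
\end{equation}
By approximation we may take $S$ smooth. We may also take $p<k$, since otherwise $S$ is a constant. Fix a matrix $M$ in the unit ball. For $\zeta$ in the unit disc $\Delta$, put
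$$\Phi_\zeta=\Id+\zeta M/2,\qquad\Psi(\zeta)=\|\Lc_n\Phi_\zeta^*S\| .$$
View $\Phi$ as a map $\Delta\times\Pp^k\to\Pp^k$. On $\Delta\times\Gamma_n$, let $\Sigma$ be the wedge product of $\omega_n^p$ with the pull-back of $S$ by $(\zeta,z)\mapsto\Phi_\zeta(\pi_0z)$. This is a positive closed $(k,k)$-form. Its direct image on $\Delta$ is the constant $\delta_p(n)$, and that of $\psi_n\Sigma$ is $d^n\Psi$. Hence
\begin{align*}
\int_\Delta i\partial\Psi\wedge\bar\partial\Psi&=d^{-n}\int i\partial\psi_n\wedge\bar\partial\Psi\wedge\Sigma\\
&\le d^{-n}\Big(\int i\partial\psi_n\wedge\bar\partial\psi_n\wedge\Sigma\Big)^{1/2}\Big(\delta_p(n)\int_\Delta i\partial\Psi\wedge\bar\partial\Psi\Big)^{1/2}.
\end{align*}
Let $S'$ be the direct image of $\Phi^*S$ under $\Delta\times\Pp^k\to\Pp^k$. It is a continuous positive form of bidimension $(p+1,p+1)$. Letting $\zeta$ run over $\Pp^1$ instead of $\Delta$ gives a positive closed current which dominates $S'$. Its mass is at most $k$, because $\Phi$ has bidegree at most $(1,1)$. Lemmas \ref{mixed} and \ref{weight} give
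$$\int i\partial\psi_n\wedge\bar\partial\psi_n\wedge\Sigma\le\frac C{n^2}\sum_{t\in I_n}\int_{\Gamma_n}\pi_0^*S'\wedge\omega_t\wedge\omega_n^p\le\frac{Cd^n}n .$$
So the Dirichlet integral of $\Psi$ is at most $C/n$. By the Cauchy--Schwarz inequality in polar coordinates, the means of $\Psi$ on the circles of radii $2\kappa$ and $1$ differ by at most $C(|\log\kappa|/n)^{1/2}$. Integrating in $M$ gives (\ref{scale}).

Put $S^\sharp=P_\kappa\Lc'_nP_\kappa S$. The form $P_{1/2}S$ is bounded in $C^1$, and the masses of $\Lc_nP_\kappa S$ and $\Lc_n'P_\kappa S$ add up to $d^{-n}\delta_p(n)$. From (\ref{scale}) and Lemma \ref{closed},
$$\|S^\sharp\|\le(1+C\kappa)\big(d^{-n}\delta_p(n)-c_n+C\sqrt\alpha+Cn^{-1/2}\big).$$
Since $(\Lc_n+\Lc_n')P_\kappa S$ is closed, the same lemma gives $\|dS^\sharp\|_{C^1}\le C\kappa^{-C}e^{-\beta n}$. This tends to $0$ if $\alpha$ is small.

Let $\mathcal G$ be the Green operator of the $\bar\partial$-Laplacian on $\Pp^k$. By the K\"ahler identities, the operators $1-\partial^*\mathcal G\partial$ and $1-\bar\partial^*\mathcal G\bar\partial$ commute. Their product sends $S^\sharp$ to a real closed form at uniform distance $O(\|dS^\sharp\|_{C^1})$ from $S^\sharp$. Adding $o(1)\,\omega^{k-p}$ gives a closed form which dominates $S^\sharp$. For $\alpha$ small and $n$ large, (\ref{defect}) shows that its mass is at most some $\theta<1$.
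\end{proof}

\section{{\bf Proof of the theorems}}

We keep the notation of Section \ref{properties}: $\nu$ is a hyperbolic maximal measure of index $u$, and $c_n$ is defined from an arbitrary neighborhood $\mathcal U$. The theorems rest on three propositions.

\begin{proposition}\label{one}
We have $\liminf c_n\ge1$.
\end{proposition}

\begin{proposition}\label{full}
Suppose that $u=k$, or that $u=1<k$ and $\nu$ charges no hypersurface. Then $d^{-n}\delta_u(n)-c_n\to0$.
\end{proposition}

\begin{proposition}\label{isol}
Suppose that $u=p$ and that (\ref{defect}) holds for every $\mathcal U$. Then $\nu$ is the only maximal measure, hyperbolic or not, with exactly $p$ positive exponents.
\end{proposition}

Reversing time gives a second form of the last statement. If $u=q$ and $\limsup(d^{-n}\delta_q(n)-c_n)<1$ for every $\mathcal U$, then $\nu$ is the only maximal measure with exactly $k-q$ negative exponents. We deduce the theorems first and prove the propositions afterwards.

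\subsection{{\bf End of the proof of the theorems}}

By (\ref{expo}), the index of a hyperbolic maximal measure lies in $[p,q]$. Given finitely many such measures of index $u$, choose disjoint neighborhoods of them. By Lemma \ref{weight}, the sum of their functions $\psi_n$ is at most $1$. Proposition \ref{one} then shows that there are at most
$$\liminf_n d^{-n}\delta_u(n)$$
of them. This proves Theorem \ref{proj}(1).

Now let $\nu$ be as in Theorem \ref{low}, or any hyperbolic maximal measure in the setting of Theorem \ref{proj}(2). In both cases $q\le p+1$, and we claim that $d^{-n}\delta_u(n)-c_n\to0$. For Theorem \ref{proj} this is Proposition \ref{one}. For Theorem \ref{low} we have $u\in\{1,2\}$, and it is Proposition \ref{full}, applied to $f^{-1}$ when $k=3$ and $u=2$.

Let $\nu'\ne\nu$ be a maximal measure. If $u=p$, then Proposition \ref{isol} and (\ref{expo}) show that $\nu'$ has at least $p+1$ positive and at least $k-q$ negative exponents. So $q=p+1$, and $\nu'$ is hyperbolic of index $q$. If $u=q$, the reversed proposition shows in the same way that $q=p+1$ and that $\nu'$ is hyperbolic of index $p$. This proves Theorems \ref{low} and \ref{proj}.

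\medskip
We turn to Theorem \ref{sharp}. Let $D_u$ be the $u$-th degree of $g$. For a basis $(\mathbf e_0,\dots,\mathbf e_k)$ of $\Cc^{k+1}$, let $E_u$ and $F_u$ be the projective subspaces spanned by $\mathbf e_0,\dots,\mathbf e_u$ and by $\mathbf e_u,\dots,\mathbf e_k$. In the affine chart where the $u$-th coordinate is $1$, they are $\Cc^u\times0$ and $0\times\Cc^{k-u}$. For a generic basis and every $u$, the intersection $E_u\cap g^{-1}(F_u)$ contains $D_u$ transverse points $a_i$ at which $g$ is a local biholomorphism, and both $a_i$ and $g(a_i)$ lie in this chart. By transversality, $v\mapsto(g(v)^+,v^-)$ has a local inverse $\Phi_i$ with $\Phi_i(0)=a_i$.

Let $A$ be diagonal in this basis, with eigenvalues satisfying $|\mu_j|>t|\mu_{j+1}|$, where $t$ is large. As the basis and the eigenvalues vary slightly, these maps fill an open set. In the chart, $A=(A_+,A_-)$ with $\|A_+^{-1}\|,\|A_-\|\le1/t$. An orbit of $f=A\circ g$ with $v_n$ near $a_{i_n}$ is a solution of
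$$v_n=\Phi_{i_n}\big(A_+^{-1}v_{n+1}^+,\;A_-\,g(v_{n-1})^-\big).$$
The right-hand side is a contraction on sequences, of ratio $O(1/t)$. So each itinerary $(i_n)_{n\in\mathbb Z}$ has exactly one solution. Along these orbits, a narrow cone about $\Cc^u$ is invariant and expanded, and its complement is expanded by the inverse branches. The uniform Bernoulli measure thus gives a hyperbolic measure of index $u$ and entropy $\log D_u$, with support disjoint from $\mathcal C$.

The same equations with the boundary conditions $v_0^-=0$ and $v_n^+=0$ give $D_u^n$ isolated points of $E_u\cap f^{-n}(F_u)$ in $\Gamma_n$. Hence $\delta_u(n)\ge D_u^n$, and the opposite inequality follows from (\ref{bezout}). So $f$ is algebraically stable, and by Theorem \ref{proj} it has exactly $q-p+1$ hyperbolic maximal measures. By Proposition \ref{one} and the two forms of Proposition \ref{isol}, any other maximal measure has at least $p+1$ positive exponents, at least $k-q+1$ negative ones, and a zero one. This forces $q\ge p+3$.

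\subsection{{\bf Proof of Proposition \ref{one}}}

We chain many blocks of length $n$ with small random jumps. The total mass is then close to a power of $c_n$. On the other hand, maximality of the entropy bounds it below independently of the number of blocks. The next lemma gives this lower bound.

\begin{lemma}\label{many}
There are an integer $J$ and a constant $c_*>0$ with the following property. Fix integers $L\ge1$ and $\ell\ge0$, a number $r_*>0$, and a set $Y\subset\{r\ge r_*\}$ with $\widehat\nu(Y)\ge1-m/(5JL)$. For $n$ large, put $n'=n-\ell$. Then there is $j\le J$ such that the following holds, with $N=jLn'$.

Choose any jumps $g_{in'}$, $0<i<jL$, within a distance $\kappa(r_*)>0$ of the identity, and no jumps at other times. For each $u$-plane $E\subset\Pp^k$ there is a family of disjoint sheets of length $N$ issued from $E$ such that:
\begin{enumerate}
\item the mean over $E$ of their total volume is at least $c_*d^N$;
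\item $\psi_n=1$ on each of the $jL$ blocks of their pseudo-orbits;
\item at time $in'$, $0<i<jL$, before and after the jump, each pseudo-orbit is within $C(r_*)\dist(g_{in'},\Id)+o(1)$ of a point $y_0$ with $y\in Y$.
\end{enumerate}
\end{lemma}

Statement (2) makes sense for blocks of length $n'$, because $\psi_n$ depends only on the times in $I_n$.

\begin{proof}
Say that $x,x'\in\Lambda\cap\sigma^{-N}\Lambda$ are \emph{$N$-equivalent} if $\dist(x_t,x'_t)\le r(\sigma^tx)^2$ for $0\le t\le N$. Lemma \ref{hyp} improves this bound to $\rho e^{-\lambda\min(t,N-t)}$, which is at most $r(\sigma^ty)^2/100$ for every $y\in\Lambda\cap\sigma^{-N}\Lambda$. So this is an equivalence relation.

For such an $x$, consider the $u$-planes which are graphs of slope at most $1$ with $e_0\le\rho/C_0$ in the chart at $x$. Their measure in the Grassmannian is bounded below. Without jumps, each gives a sheet which stays within $3\rho e^{-\lambda\min(t,N-t)}$ of $x_t$. Sheets along inequivalent points are therefore disjoint. Since $\omega^{k-u}$ is the mean of the $u$-planes, there are at most $C\delta_u(N)\le C'd^N$ classes, with $C'\ge1$.

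Put $N_1=Ln'$. Let $F$ be the first return map of $\sigma^{N_1}$ to $\Lambda$, and $j(x)$ its return time. Write $\mathbb E$ for the mean under the normalized measure on $\Lambda$. The formulas of Kac and Abramov, applied to the ergodic components of $\sigma^{N_1}$, give
$$\mathbb Ej\le1/m,\qquad h(F)=N_1\log d\cdot\mathbb Ej .$$
In particular the random variable $j$ has entropy at most $1+\log(1/m)$. Let $\mathcal P$ be the partition of $\Lambda$ by the value of $j$ and by the $jN_1$-equivalence class. Two points with the same bi-infinite $\mathcal P$-itinerary are equal, by Lemma \ref{hyp}. So $\mathcal P$ generates, and $H(\mathcal P)\ge h(F)$.

Put $J=\lceil4/m\rceil$. Let $G$ be the set of $x\in\Lambda$ such that $j(x)\le J$ and $\sigma^{in'}x\in Y\cap G_n$ for $0\le i<JL$. For $n$ large, its relative measure in $\Lambda$ is at least $1/2$. Suppose that $0<c\le1$ and that, for each $j\le J$, the set $G\cap\{j(x)=j\}$ meets at most $cd^{jN_1}$ classes. Conditioning on $j$ and on membership in $G$ gives
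$$H(\mathcal P)\le1+\log(2C'/m)+N_1\log d\cdot\mathbb Ej+\tfrac12\log c .$$
So $c$ is bounded below in terms of $m$ and $C'$ alone. Hence, for some $j\le J$, the set $G\cap\{j(x)=j\}$ contains at least $c'd^N$ inequivalent points, where $N=jN_1$ and $c'>0$ does not depend on $L,\ell,Y,n$.

Take the sheets along these points, with the given jumps, issued from the planes above. Lemma \ref{sheet} applies with
$$b_t\le3\rho e^{-\lambda\min(t,N-t)}+\frac C{r_*}\max_i\dist(g_{in'},\Id)\,e^{-\lambda|t-in'|}.$$
If $\kappa(r_*)$ is small, this is at most $r(\sigma^tx)^2/25$ for each of the chosen points $x$. Two intersecting sheets would thus come from equivalent points, so the sheets are disjoint, and (1) follows. The same bound gives (3). At the times $I_n$ of each block it tends to $0$, so (2) follows from Lemma \ref{weight}.
\end{proof}

Let $c=\liminf c_n$. Pass to a subsequence along which $c_n\to c$ and $\Lc_nS$ converges weakly, to $\Lc S$ say, for every continuous $S$. By Lemma \ref{closed}, if $S$ is smooth, positive and closed, then $\Lc S$ is positive and closed, of mass $c\|S\|$. By induction on $i$, for fixed $\kappa$,
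$$\big\|\Lc_n(P_\kappa\Lc_n)^{i-1}\omega^{k-u}\big\|\longrightarrow c^i .$$

Fix $L$. Apply Lemma \ref{many} with $\ell=0$ and $Y=\{r\ge r_*\}$, taking first $r_*$ and then $\kappa$ small. We may assume that $j$ is constant along the subsequence. For $i=jL$, write each $P_\kappa$ as a mean over jumps and $\omega^{k-u}$ as a mean over planes. The mass above becomes $d^{-N}$ times a mean volume of chains of $jL$ segments, weighted by the product of the $\psi_n$. Keeping only the sheets of the lemma, we see that it is at least $c_*$.

So for every $L$ there is $1\le j\le J$ with $c^{jL}\ge c_*$. This forces $c\ge1$.

\subsection{{\bf Proof of Proposition \ref{full}}}

For a general map, a jump in $\Pp^k$ increases the later growth of the degree by a constant factor. We repeat the previous proof on $X$, with a regularization that avoids this loss. On a compact set disjoint from the ramification of $\varpi$, automorphisms near the identity lift to $X$, so $P_\kappa$ is defined there for $\kappa$ small. Lemma \ref{closed} remains true for test forms on $X$: in its proof, dominate them using a K\"ahler form cohomologous to $\omega$. As before, $c=\liminf c_n$, and limits are taken along a subsequence with $c_n\to c$.

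\medskip
{\bf First case: $u=k$.} Let $\Lc_n$ act on functions on $X$, using $z_0$ and $z_n$ in place of $\pi_0$ and $\pi_n$. The limit $\Lc1$ is closed, so it is the constant $c/\deg\varpi$. Replace $P_\kappa$ by $\zeta P_\kappa$, where $0\le\zeta\le1$ is continuous, vanishes near the ramification, and equals $1$ within a distance $r_*^2/2$ of the points $y_0$, $y\in Y$. Since $\zeta P_\kappa1\le1$, Lemma \ref{many} now gives $c_*\le c\,(c/\deg\varpi)^{jL-1}$. Hence $c\ge\deg\varpi=d^{-n}\delta_k(n)$.

\medskip
{\bf Second case: $u=1<k$.} Here $d_1=d$, so $C_1=\lim d^{-n}\delta_1(n)$ exists and is positive. We must show that $c\ge C_1$. Fix $\ell$. Let $X_\ell\to X$ be a smooth projective modification, an isomorphism over $\Gamma_\ell\subset X$, on which $f^\ell$ is holomorphic. Put
$$\xi=d^{-\ell}(f^\ell)^*\omega,\qquad\eps_\ell=d^{-\ell}\delta_2(\ell)^{1/2}.$$
On $X_\ell$, the forms $\xi$ and $\omega$ are smooth and semipositive, with big classes. Also $\eps_\ell\to0$ as $\ell\to\infty$. Between classes, $\le$ means that the difference is pseudoeffective. The next lemma uses the Hodge index theorem in the spirit of \cite{BFJ} and \cite{DF}.

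\begin{lemma}\label{hodge}
Let $R$ be a positive closed $(1,1)$-current on $X_\ell$ with $\{R\}\le A\xi$, where $A>0$, and let $\|R\|=\{R\}\cdot\omega^{k-1}$. The class
$$\frac{d^\ell\|R\|}{\delta_1(\ell)}\,\xi+2^{k+3}A\eps_\ell\,\omega$$
contains a positive closed current which dominates $R$ outside a hypersurface.
\end{lemma}

\begin{proof}
Write the Siu decomposition $R=R^\circ+\sum s_i[D_i]$. Since $R^\circ$ charges no divisor, its class is a limit of classes $\mu_*\beta$, where $\mu$ is a projective modification and $\beta$ is a K\"ahler class (see \cite[\S2]{Bo}). When $\mu_*\beta$ is close to $\{R^\circ\}$, we have $\beta\le\mu^*\mu_*\beta\le2A\xi$. Choose $a\in[0,2A]$ such that $\vartheta=\beta-a\xi$ satisfies $\vartheta\cdot\omega^{k-1}=0$.

Let $\gamma_1,\dots,\gamma_{k-1}$ be K\"ahler classes on a further modification. For $0\le i\le k-2$, let $Q_i$ be the intersection form on $(1,1)$-classes defined by $\gamma_1\cdots\gamma_i\cdot\omega^{k-2-i}$, normalized so that $Q_i(\omega,\omega)=1$. Pushing forward to $\Pp^k$ and using (\ref{bezout}) gives $Q_i(\xi,\xi)\le\eps_\ell^2$. With $e=3A\eps_\ell$, we obtain
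$$Q_i(\vartheta,\vartheta)\ge-2aQ_i(\beta,\xi)\ge-8A^2\eps_\ell^2\ge-e^2 .$$
For $0\le i\le k-1$ put
$$t_i=\frac{\vartheta\cdot\gamma_1\cdots\gamma_i\cdot\omega^{k-1-i}}{\omega\cdot\gamma_1\cdots\gamma_i\cdot\omega^{k-1-i}} .$$
By the Hodge index theorem, $-Q_i$ is positive semidefinite on the orthogonal of $\omega$. In this orthogonal, the component of $\vartheta$ has norm at most $(t_i^2+e^2)^{1/2}$, and that of $\gamma_{i+1}$ has norm at most $Q_i(\gamma_{i+1},\omega)$. The Cauchy--Schwarz inequality gives $|t_{i+1}|\le2|t_i|+e$. Since $t_0=0$, we get $|t_{k-1}|\le2^ke$.

On a projective manifold, a real $(1,1)$-class is pseudoeffective if it has non-negative intersection with all such products $\gamma_1\cdots\gamma_{k-1}$ (see \cite{BDPP} and \cite{WN}). So $\beta\le a\xi+2^ke\,\omega$. Pushing forward and passing to the limit,
$$\{R^\circ\}\le\frac{d^\ell\|R\|}{\delta_1(\ell)}\,\xi+2^ke\,\omega .$$
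Finally, as $\omega$ is big, a tail of the series $\sum s_i[D_i]$ has class at most $e\,\omega$. Take the sum of $R^\circ$, this tail, and a positive current in the remaining class.
\end{proof}

\begin{lemma}\label{reg}
Let $\Theta$ be a positive closed current in the class of $a\xi+b\omega$, with $a,b\ge0$, and let $b',B>0$. For $\kappa$ small there is a smooth semipositive closed form $\Theta^\kappa$ on $X_\ell$, in the class of $a\xi+(b+b')\omega$, with the following property. For $\nu$-almost every $y$ and all small enough $\kappa$, we have $\Theta^\kappa\ge P_\kappa\Theta$ on the ball $B(y,B\kappa)$.
\end{lemma}

\begin{proof}
Put $\Omega=a\xi+b\omega$ and write $\Theta=\Omega+dd^c\varphi$ with $\varphi\le0$. Let $D$ be the pull-back of a hypersurface of $\Pp^k$, chosen to contain $X\setminus\Gamma_\ell$ and the ramification of $\varpi$. Let $|s|\le1$ be the norm of its equation, and choose $b''>0$ such that $dd^c(b''\log|s|)=-(b'/2)\omega$ outside $D$.

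In the local coordinates given by $\varpi$, the derivatives of $\Omega$ are bounded by a negative power of $|s|$, by \L ojasiewicz's inequality. Hence there is $\gamma>0$ such that, for $\kappa$ small, $P_\kappa$ is defined on $U=\{|s|>\kappa^\gamma\}$ and $P_\kappa\Omega\le\Omega+(b'/2)\omega$ there. The function $\varphi'=P_\kappa\varphi+b''\log|s|$ then satisfies
$$\Omega+b'\omega+dd^c\varphi'\ge P_\kappa\Theta\ge0\quad\mbox{on }U.$$
Let $\varphi''$ be a regularized maximum of $\varphi'$ and the constant $\frac12b''\gamma\log\kappa$. It equals this constant near $\partial U$, so it extends smoothly to $X_\ell$. Since $\Omega\ge0$, the form $\Theta^\kappa=\Omega+b'\omega+dd^c\varphi''$ is semipositive.

As $\nu$ charges no hypersurface, Siu's theorem shows that almost every $y$ lies outside $D$ and that $\varphi$ has zero Lelong number at $y$. Then $P_\kappa\varphi=o(|\log\kappa|)$ uniformly on $B(y,B\kappa)$, so $\varphi''=\varphi'$ on this ball.
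\end{proof}

For a continuous $(1,1)$-form $\Theta$ on $X_\ell$, define a current on $X$ by
$$\Mc_n\Theta=d^{-(n-\ell)}\,\psi_n\,(f^{n-\ell})^*\Theta .$$
Its mass is $O(\|\Theta\|_\infty)$, because a K\"ahler class on $X_\ell$ is dominated by a multiple of $\xi$. Let $\Mc$ be a weak limit of these operators.

Suppose that $\Theta$ is smooth, semipositive and closed, in the class of $a\xi+b\omega$. The two integrations by parts of Lemma \ref{closed} show that $\Mc\Theta$ is closed and that its mass depends only on the class of $\Theta$. Since $\|\Mc_n\xi\|=c_n$, we get
$$\|\Mc\Theta\|\le ca+C_1b .$$
On $\Gamma_\ell$ we have $\Mc\Theta\le(f^\ell)^*T$, where $T$ is a cluster value of $d^{-(n-\ell)}(f^{n-2\ell})^*\Theta$ and has mass $C_1(a+b)d^{-\ell}$. So the trivial extension of $\Mc\Theta|_{\Gamma_\ell}$ to $X_\ell$ is closed, by the Skoda--El Mir theorem, and its class is at most $C(a+b)\xi$. The constant does not depend on $\ell$.

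Fix $L$, and choose $r_*$ with $\widehat\nu\{r\ge r_*\}\ge1-m/(10JL)$. Put $B=2C(r_*)+2$. Start from $\Theta_0=\omega$, $(a_0,b_0)=(0,1)$, and apply Lemmas \ref{hodge} and \ref{reg} repeatedly. For $i<JL$ we obtain a number $\kappa_i$, small enough for the jumps of Lemma \ref{many}, a compact set $Y_i$ with $\nu(Y_i)\ge1-m/(10J^2L^2)$, and a smooth semipositive closed form $\Theta_{i+1}$ in the class of $a_{i+1}\xi+b_{i+1}\omega$. They satisfy $\Theta_{i+1}\ge P_{\kappa_i}\Mc\Theta_i$ on the $B\kappa_i$-neighborhood of $Y_i$, and
\begin{equation}\label{matrix}
a_{i+1}=\frac{d^\ell}{\delta_1(\ell)}(ca_i+C_1b_i),\qquad b_{i+1}=C\eps_\ell(a_i+b_i).
\end{equation}
Let $0\le\zeta_i\le1$ be continuous, supported in this neighborhood, and equal to $1$ on the neighborhood of half the size. Define
$$R_0^{(n)}=\omega,\qquad R_{i+1}^{(n)}=\zeta_iP_{\kappa_i}\Mc_nR_i^{(n)} .$$
By induction, $R_i^{(n)}$ converges uniformly as $n\to\infty$ to a form which is at most $\Theta_i$.

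Apply Lemma \ref{many} with $Y=\{x:\ r(x)\ge r_*,\ x_0\in\bigcap_iY_i\}$. By (2) and (3), for $n$ large all the weights $\psi_n$ and $\zeta_i$ equal $1$ on its sheets. Hence $\|\Mc_nR^{(n)}_{jL-1}\|\ge c_*$, and in the limit
$$ca_{jL-1}+C_1b_{jL-1}\ge c_*\quad\mbox{for some }1\le j\le J .$$
As $L$ is arbitrary, the matrix of (\ref{matrix}) has spectral radius at least $1$. When $\ell\to\infty$, it tends to a triangular matrix with eigenvalues $c/C_1$ and $0$. So $c\ge C_1$.

\subsection{{\bf Proof of Proposition \ref{isol}}}

Suppose that $\nu'\ne\nu$ is a maximal measure with exactly $p$ positive exponents. Choose $\mathcal U$ so that its closure does not contain $\nu'$. From $\nu$ we keep only the functions $\psi_n$ and the constants $\alpha,\theta$ of Proposition \ref{step}. The notation of Section \ref{pesin} now refers to $\nu'$, which may have zero exponents.

Choose an integer $K\ge2$ with $\theta^{K/2}\le e^{-(p+3)}$. Then choose
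$$\eps\le\min\big(\alpha/(10K),\ \lambda/10,\ 1/100\big).$$
By Egorov's theorem, we may choose $\Lambda$ so that the empirical measures of the backward orbits of its points converge uniformly to $\nu'$.

A \emph{standard disc} is the image under $\tau$ of the graph of a holomorphic $1/2$-Lipschitz map $\varphi$ on the ball $B(0,\rho)\subset\Cc^p$, with $|\varphi(0)|\le\rho$. A segment $z\in\Gamma_N$ is \emph{good} if it \emph{follows} some $x\in\Lambda\cap\sigma^{-N}\Lambda$, in the sense that $\dist(z_t,x_t)\le e^{-N}$ for $0\le t\le N$.

\begin{lemma}\label{children}
There is $N_0\ge3$ such that, for every $N\ge N_0$ and every standard disc $W$, the good segments of length $N$ starting in $W$ are covered by at most $N^{-2}d^N$ pieces of sheets without jumps issued from $W$. Each piece is taken along a point of $\Lambda\cap\sigma^{-N}\Lambda$, and its final graph is a standard disc.
\end{lemma}

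We first show that this polynomial gain contradicts the maximality of the entropy. We then prove the lemma.

\medskip
{\bf Bounding the entropy by a number of discs}

For $x\in\Lambda$, let $t_0=0$, and let $t_{i+1}$ be the first time $t\ge t_i+N_0$ with $\sigma^tx\in\Lambda$. Put $\gamma=m/(2N_0)$, and fix a small $\eps'>0$. Take a second system of charts for $\nu'$, with parameter $\eps'$ and radius function $r'$, in which $\Cc^p\times0$ is the unstable Oseledets space.

By the ergodic theorem, there is a set $\Lambda_1\subset\Lambda$ of positive measure on which $r'$ is bounded below and on which the following holds for all large $T$. If $M$ is the last index with $t_M\le T$, then $M\ge\gamma T$, and $t_{i+1}-t_i\le\eps'T$ for $i\le M$.

Take an $e^{-5\eps'T}$-net in the set of affine standard discs. For $T$ large it has at most $e^{C\eps'T}$ elements, where $C$ depends only on $k$. For $x\in\Lambda_1$, some disc $W$ of the net is $O(e^{-5\eps'T})$-close to the plane through $x_0$ tangent to the unstable space. Apply Lemma \ref{sheet} in the second system of charts, with $a=0$ and no jumps. It gives $z\in\Gamma_T$ such that
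$$z_0\in W,\qquad\dist(z_t,x_t)\le e^{-\eps'T}\quad(0\le t\le T).$$
The restriction of $z$ to each interval $[t_i,t_{i+1}]$, $i<M$, is good. So it lies first in one of the pieces issued from $W$, then in one of the pieces issued from the final disc of that piece, and so on.

Label $x$ by $W$, by the lengths $t_{i+1}-t_i$, and by these pieces. Since $\sum_{N\ge N_0}N^{-2}\le1/2$, the number of labels is at most
$$e^{C\eps'T}\,d^T\sum_{M\ge\gamma T}2^{-M}\le2\,e^{C\eps'T}\,2^{-\gamma T}\,d^T .$$
The charts on $\Lambda$ differ by translations, so the contraction estimates of Lemma \ref{sheet} can be composed. Two segments $z,z'$ with the same label thus satisfy $\dist(z_t,z'_t)\le2\rho e^{-\lambda(t_M-t)}$ for $t\le t_M$. As $t_M\ge(1-\eps')T$, two points of $\Lambda_1$ with the same label stay $o(1)$-close up to time $(1-2\eps')T$.

The entropy of an ergodic measure is at most the exponential growth rate of the number of such sets needed to cover a set of positive measure (see \cite[Theorem 1.1]{K}; this inequality does not use the continuity of the map). Therefore
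$$(1-2\eps')\,h_{\nu'}(f)\le\log d-\gamma\log2+C\eps' .$$
The constant $\gamma$ does not depend on $\eps'$. Letting $\eps'\to0$ gives $h_{\nu'}(f)<\log d$, a contradiction.

\medskip
{\bf Bounding the number of discs}

It remains to prove Lemma \ref{children}. We measure time from the end, writing $s=N-t$. Let $s_*$ be a large integer, and take $N$ much larger than $s_*$. Cut $[0,N]$ into blocks of decreasing lengths $n_i$ by setting
$$s_0=N,\qquad n_i=\lfloor s_i/K\rfloor,\qquad s_{i+1}=s_i-n_i .$$
Stop at the first index $I$ with $s_I<2s_*$. Then $s_I\ge s_*$ and $I\ge\frac K2\log\frac N{2s_*}$.

Replace the map defining $W$ by its Taylor polynomial of degree $N$. On $B(0,\rho/2)$ the error is $O((2/3)^N)$ in $C^1$ norm, uniformly in $W$. Through $\varpi\circ\tau$, the graph of this polynomial defines a subvariety $V\subset\Pp^k$ of dimension $p$ and degree at most $N^p$.

Apply to $[V]$ the operators $P_{\kappa_i}\Lc'_{n_i}P_{\kappa_i}$, where $\kappa_i=e^{-\alpha n_i}$, for $i=0,\dots,I-1$ in turn. By Proposition \ref{step}, the resulting form $S$ is dominated by a smooth positive closed form of mass at most $\theta^IN^p\le(2s_*)^{p+3}N^{-3}$. Hence
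\begin{equation}\label{final}
\int_{\Gamma_{s_I}}\pi_0^*S\wedge\omega_{s_I}^p\le C(s_*)N^{-3}.
\end{equation}

Let $z$ be a good segment starting in $W$ and following $x$. Consider two sheets along $x$. The first is issued from $W$ and has no jumps. The second is issued from $V$ and has any jumps occurring in the operators above. The jump at time $0$ is applied to $V$, which remains a holomorphic $1$-Lipschitz graph over $B(0,\rho/3)$ in the chart $\tau$.

We have $r_t\ge\bar re^{-\eps s}$ and $\eps\le\alpha/(10K)$. So for both sheets, the errors of Lemma \ref{sheet} occur only at the times $N-s_i$, and are at most $Ce^{-9\eps s_i}$. For every $s$,
$$e^{-9\eps s_i}\,w(s_i-s)\le e^{-4\eps s}e^{-4\eps s_*},$$
as one checks separately for $s_i\ge s$ and $s_i\le s$. For $s_*$ large, both sheets therefore exist, and their points $(y_t)$ satisfy
\begin{equation}\label{near}
\dist(y_t,x_t)\le3\rho e^{-4\eps s}\le\tfrac3{100}\,r_t^2 .
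\end{equation}

By (\ref{near}) and the choice of $\Lambda$, for $s_*$ large the statistics of each block of the second sheet is close to $\nu'$. It thus lies outside $\mathcal U$, and all the weights $1-\psi_{n_i}$ equal $1$ on this sheet.

Define the \emph{piece} of $(z,x)$ as the part of the first sheet whose end lies over $B(0,\rho)$ in the chart $\tau$. It contains $z$. Its final graph is $1/2$-Lipschitz and passes through $z_N$, so it is a standard disc.

Now select pairs $(z,x)$ one after another, so that each new $z$ lies in no earlier piece. For fixed jumps, we claim that their second sheets are disjoint. Suppose that those of $(z,x)$ and of a later pair $(z',x')$ meet. Then (\ref{near}) gives
$$\dist(z'_t,x_t)\le e^{-N}+6\rho e^{-4\eps s}\le r(\sigma^tx)^2 .$$
So $z'$ is an orbit which starts in $W$ and stays in the boxes along $x$. Its end lies over $B(0,\rho)$, because $\sigma^Nx'\in\Lambda$. Hence $z'$ belongs to the piece of $(z,x)$, contrary to the selection.

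Write each $P_{\kappa_i}$ in (\ref{final}) as a mean over jumps. By the claim, each selected pair contributes at least $c\,d^{-N}$ to the integral, where $c>0$ is the lower bound for the volume of a sheet. The selection therefore stops after at most $c^{-1}C(s_*)N^{-3}d^N$ steps, and this is at most $N^{-2}d^N$ for $N$ large. When it stops, the pieces cover all the good segments starting in $W$. This proves Lemma \ref{children} and Proposition \ref{isol}, and with them the three theorems.

\end{document}
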